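\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\NP}{\textnormal{\textbf{NP}}}
\newcommand{\RP}{\textnormal{\textbf{RP}}}
\newcommand{\Ppoly}{\textnormal{\textbf{P}/poly}}
\newcommand{\numP}{\#\textnormal{\textbf{P}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hardness of sampling and approximately counting non-crossing spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$ points in general position in the plane, we prove that non-crossing spanning trees cannot be sampled almost uniformly in polynomial time unless $\NP=\RP$. Their number cannot be approximated in polynomial time within a factor $2^{N^{1-\zeta}}$, for any $\zeta>0$, unless $\NP\subseteq\Ppoly$. Both results extend to non-crossing forests, connected graphs and arbitrary graphs.
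\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a set of $N$ points in the plane in general position, meaning that no three are collinear. A \emph{non-crossing spanning tree} (NCST) of $P$ is a spanning tree whose edges, drawn as segments, meet only at common endpoints. We write $\tau(P)$ for the number of NCSTs. This number is always exponential in $N$. It is at most $O(88.77^N)$ \cite{MSTW26}, and some point sets have $\Omega(12.52^N)$ NCSTs \cite{HM15}.

Much less is known about computing $\tau(P)$ or generating a random NCST. For spanning trees of a graph both tasks are easy, and the random walk that exchanges one edge at a time mixes rapidly \cite{ALOV19}. The geometric version of this walk is the \emph{flip chain}. Anand, Feng, Freifeld, Guo, Jerrum and Wang \cite{AFFGJW25} proved that it mixes in $O(N^8\log N)$ steps when $P$ is in convex position. They left open the complexity of approximately counting NCSTs in general position, and proposed the flip chain as a way to approach it.

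We show that in general position no efficient sampler or approximate counter exists, under standard assumptions. Points are given by rational coordinates in binary. An \emph{almost uniform sampler} takes $P$ and $\delta>0$, runs in time polynomial in the input size and $1/\delta$, and outputs an NCST whose distribution is within total variation distance $\delta$ of uniform.

\begin{theorem}\label{thm:sample}
Unless $\NP=\RP$, there is no almost uniform sampler for the non-crossing spanning trees of point sets in general position.
\end{theorem}

In particular, unless $\NP=\RP$, no Markov chain with efficiently computable steps mixes rapidly to the uniform distribution on every point set.

\begin{theorem}\label{thm:count}
Let $\zeta>0$. Unless $\NP\subseteq\Ppoly$, no randomised polynomial-time algorithm approximates $\tau(P)$ within a factor $2^{N^{1-\zeta}}$, with probability at least $3/4$, for all sets $P$ of $N$ points in general position.
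\end{theorem}

A factor $2^{O(N)}$ is trivial to achieve, so the exponent $1-\zeta$ is essentially best possible. By \cite{KL80}, a fully polynomial randomised approximation scheme, or an exact polynomial-time algorithm, would collapse the polynomial hierarchy. The assumption of Theorem~\ref{thm:count} is stronger than that of Theorem~\ref{thm:sample} because its reduction takes a gadget as advice. The usual equivalence of counting and sampling \cite{JVV86} requires self-reducibility, which is not known here.

The proofs use very little about trees.

\begin{theorem}\label{thm:other}
Theorems~\ref{thm:sample} and~\ref{thm:count} also hold for non-crossing forests, for connected non-crossing graphs, and for all non-crossing graphs with vertex set $P$.
\end{theorem}

\subsection{Technical overview}

Every pair of points may be joined, so a reduction cannot forbid any edge. One would like to use large clusters of points to make the intended edges overwhelmingly likely. The difficulty is that unintended connections between clusters also contribute exponential factors, which the spanning tree condition makes hard to evaluate. We never evaluate them. Instead, we describe a family of structures that contains everything our clusters can do, intended or not, and take its best member as the gadget.

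The family consists of \emph{stacks} (Section~\ref{sec:stacks}). In a \emph{plain} stack, flat convex rows of points lie one above another, and edges stay in a row or join consecutive rows. A general stack also has \emph{upper rows}, which edges from the row below may pierce at prescribed places. In Section~\ref{sec:gain} we prove that piercing strictly increases the exponential growth rate of the number of trees, although we know neither rate. We can therefore charge a small price $\beta$ for each point of an upper row, and the stack $S$ with the best \emph{score} (entropy minus price, per point) still has many such points.

In Section~\ref{sec:construction} we turn a formula into an upward straight-line digraph, and replace each vertex by a tiny \emph{unit} made of many copies of the rows of $S$. The upper rows of a unit can be pierced only by edges aimed at an out-neighbour. If the formula is satisfiable, disjoint paths cover the digraph, and almost all points can be assembled into copies of $S$. If it is not, every NCST leaves some units with no edge to an out-neighbour. In Section~\ref{sec:analysis} we cut an arbitrary NCST into small stacks. None of them scores better than $S$, and together they have too few upper points, so there are exponentially fewer trees.

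We do not know how to compute the best stack, but a sampler lets us do without it. For a satisfiable formula, a typical tree either reveals a satisfying assignment, or falls into pieces whose average score beats that of the current gadget. In the second case we adopt a random piece as the new gadget and try again.

\subsection{Related work}

Marx and Miltzow \cite{MM16} compute $\tau(P)$ exactly in time $N^{O(\sqrt N)}$. Earlier, Alvarez, Bringmann, Ray and Seidel \cite{ABRS15} obtained a $2^{o(N)}$-approximation in time $2^{o(N)}$. Karpinski, Lingas and Sledneu \cite{KLS18} obtain a $2^{cN}$-approximation in quasi-polynomial time for every fixed $c>0$.

The closest hardness result that we know is due to Eppstein \cite{Epp20}: counting triangulations of a polygon with holes is \numP-hard. There the boundary of the polygon is available to block unwanted edges. Goldberg, Jerrum and McQuillan \cite{GJM15} showed that some planar spin systems have partition functions that are hard to approximate, although their logarithms can be approximated. Theorem~\ref{thm:count} and \cite{KLS18} give a similar picture for NCSTs.

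Several ingredients are borrowed. Flat chains facing each other come from the double chain of Garc\'ia, Noy and Tejel \cite{GNT00}. The recursive use of planar separators follows \cite{LT79,Fre87} and, for counting, \cite{ABRS15}. Raising a growth rate by sparse local insertions is the idea of Kesten's pattern theorem \cite{Kes63}. Lemma~\ref{lem:guide} is inspired by the pinning of random walks \cite{Gia07}, and uses the standard energy-increment argument that a monotone function is nearly linear at some scale.

\subsection{Open problems}

We have not been able to prove Theorem~\ref{thm:count} assuming only $\NP\ne\RP$. It would suffice to construct a stack of nearly optimal score in polynomial time. Also, our coordinates have polynomially many bits, and the construction relies on widely separated scales. Are the problems still hard for subsets of a polynomial-size grid? Does the flip chain mix rapidly on uniformly random points in a square?

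\section{Stacks}\label{sec:stacks}

This section introduces the combinatorial model. Logarithms are natural, and $[a]=\{1,\dots,a\}$.

\begin{definition}[stack]
A \emph{stack} $S$ is a non-empty finite sequence of disjoint, non-empty, linearly ordered finite sets of points, called \emph{levels}. Level $t$ is partitioned into a \emph{lower row} $X_t$ and an \emph{upper row} $Y_t$, one of which may be empty. We write $|S|$ for the number of points and $r(S)=\sum_t|Y_t|$. The stack is \emph{plain} if $r(S)=0$.

A graph on $S$ has all points as vertices, and three kinds of edges. An \emph{arc} joins two points of one row. A \emph{short link} $(p,q)$ has $p\in X_t$ and $q\in Y_t$. A \emph{long link} $(p,q)$ has $p\in X_t\cup Y_t$ and $q\in X_{t+1}$. A link $(p,q)$ \emph{leaves} $p$ and \emph{enters} $q$. A point is \emph{inside} an arc if it lies strictly between its ends in the order of the level. The graph is \emph{non-crossing} if:
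\begin{enumerate}
\item[(C1)] no two arcs $pq$, $p'q'$ of one row have $p<p'<q<q'$;
\item[(C2)] no link enters a point that is inside an arc of its own row;
\item[(C3)] no long link leaves a point of $X_t$ that is inside an arc of $Y_t$;
\item[(C4)] no two links $(p,q)$, $(p',q')$ entering one row have $p<p'$ and $q>q'$;
\item[(C5)] no long link leaves a point of $X_t$ that lies strictly between the ends of a short link.
\end{enumerate}
The number of non-crossing spanning trees on $S$ is denoted by $\tau(S)$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.2]
\foreach \x in {0,1,3,6} \fill (\x,0) circle (2pt);
\foreach \x in {2,4,5} \fill (\x,1) circle (2pt);
\foreach \x in {0.5,2.5,4,5.5} \fill (\x,2.2) circle (2pt);
\draw[thick] (0,0) to[bend right=35] (3,0) (0,0) to[bend right=20] (1,0);
\draw[thick] (4,1) to[bend right=30] (5,1);
\draw[thick] (2.5,2.2) to[bend right=25] (4,2.2) to[bend right=25] (5.5,2.2);
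\draw[thick,red] (1,0)--(2,1) (6,0)--(5,1);
\draw[thick,blue] (0,0)--(0,1)--(0.5,2.2) (3,0)--(3,1)--(2.5,2.2) (4,1)--(4,2.2);
\node at (-1,0) {$X_1$}; \node at (-1,1) {$Y_1$}; \node at (-1,2.2) {$X_2$};
\end{tikzpicture}
\caption{A non-crossing spanning tree on a stack. Arcs are black, short links are red and long links are blue.}
\label{fig:stack}
\end{figure}

A non-empty subset of the points forms a \emph{substack}, after empty levels are deleted. Induced subgraphs of non-crossing graphs are non-crossing on it. Let $S^k$ denote $k$ copies of $S$ side by side, so that each level is repeated $k$ times. If $X_1\neq\emptyset$, trees on the copies can be joined by arcs between consecutive points of the first row. Hence
\begin{equation}\label{eq:power}
\tau(S^k)\ge\tau(S)^k.
\end{equation}

Let $\Pi_S$ be the path through all points that visits the non-empty rows in the order $X_1,Y_1,X_2,\dots$, alternately from left to right and from right to left.

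\begin{fact}\label{fac:draw}
Every non-crossing graph $F$ on $S$ is planar, and $F\cup\Pi_S$ has a drawing with at most $3|S|$ crossings. There are at most $e^{8|S|}$ such graphs $F$.
\end{fact}

\begin{proof}
Put the rows on horizontal lines, using the rank in the level as abscissa; see Figure~\ref{fig:stack}. Draw arcs as shallow curves below their line. Long links from $X_t$ run vertically to the line of $Y_t$, slightly apart if they leave the same point, and continue straight. All other links are straight. By (C1)--(C5) nothing crosses. Draw $\Pi_S$ along the lines, turning on the far left and right. It crosses only long links, each at most once, and $F$ has at most $3|S|$ edges.

By (C1) and (C4), $F$ is determined by five numbers at each point: the numbers of arcs to the left, arcs to the right, entering links, leaving short links and leaving long links. They sum to at most $6|S|$ over all points, which leaves at most $2^{11|S|}\le e^{8|S|}$ possibilities.
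\end{proof}

\subsection{Cutting a row}\label{sec:cut}

We use the following operation three times. Let $R$ be a non-empty row. List the links entering $R$ from left to right, and divide the list into consecutive, possibly empty, groups numbered $0,\dots,k$. For $1\le j\le k$, let $q_j$ be the point entered by the last link before group $j$, or the first point of $R$ if there is no such link. Let $q_0$ and $q_{k+1}$ be the first and last points of $R$.

\emph{Cutting} replaces $R$ by consecutive disjoint \emph{parts} $R_0,\dots,R_k$, where $R_j$ is a copy of the interval $[q_j,q_{j+1}]$. The links of group $j$ now enter $R_j$. By (C2) no $q_j$ is inside an arc, so each arc lies in exactly one of the intervals, and we place it in that part. Links leaving a point stay with its leftmost copy.

Cutting adds $k$ points and at most $k$ components, and creates no cycle. No arc joins two different parts. Identifying the copies restores the original graph.

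\subsection{Separators}

The separator theorem of Lipton and Tarjan \cite{LT79} states the following. Given a planar graph with $v$ vertices and non-negative vertex weights, one can find in polynomial time at most $\sqrt{8v}$ vertices whose removal leaves two sets with no edge between them, each with at most $2/3$ of the total weight.

\begin{lemma}\label{lem:sep}
Let $w$ be sufficiently large. Given a stack $S$ with $N$ points and a non-crossing graph $F$ on it, a deterministic polynomial-time procedure finds substacks $S_1,\dots,S_k$ that cover $S$, and a partition of the edges of $F$ into graphs $F_i$ on $S_i$, with
\[
|S_i|\le w\qquad\text{and}\qquad \sum_i|S_i|\le N+20Nw^{-1/3}.
\]
For fixed $S$, the list $S_1,\dots,S_k$ takes at most $2^{20Nw^{-1/3}}$ values as $F$ varies.
\end{lemma}

\begin{proof}
If $N\le w$, stop. Otherwise turn the crossings of $F\cup\Pi_S$ into vertices of weight $0$, give the points weight $1$, and apply the separator theorem. Replace each crossing in the separator by the ends of its two edges. We obtain a set $C$ of at most $24\sqrt N$ points that separates $F\cup\Pi_S$ into two sides of at most $2N/3$ points each. Add $C$ to both sides, give each edge of $F$ to one side containing it, and recurse on the two substacks. Their sizes satisfy $N_1,N_2\ge N/3$ and $N\le N_1+N_2\le N+24\sqrt N$.

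The split is determined by $C$ and the side of each of the at most $|C|+1$ components of $\Pi_S-C$. As $N>w$ is large, it can be recorded in $\lfloor N^{2/3}\rfloor$ bits, and it duplicates at most $N^{2/3}$ points.

It remains to bound the sum of $(\text{size})^{2/3}$ over all stacks that are split. We claim that for $N\ge w/3$ this sum is at most $20Nw^{-1/3}-10N^{2/3}$. For $w/3\le N\le w$ the bound is non-negative. For $N>w$ we have $N_1^{2/3}+N_2^{2/3}\ge1.24N^{2/3}$, so by induction the sum is at most
\[
N^{2/3}+20(N+24\sqrt N)w^{-1/3}-12.4N^{2/3}\le 20Nw^{-1/3}-10N^{2/3}.\qedhere
\]
\end{proof}

\section{Plain stacks versus general stacks}\label{sec:gain}

The growth rate of plain stacks is
\[
f:=\sup\left\{\frac{\log\tau(S)}{|S|}: S\text{ is plain}\right\}\in[0,8].
\]
The goal of this section is to show that upper rows beat it.

\begin{proposition}\label{prop:gain}
There is a stack $S_0$ with $X_1\ne\emptyset$ and $\tau(S_0)>e^{f|S_0|}$.
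\end{proposition}

We will insert a few piercing links into the trees of a nearly optimal plain stack. The choice of their positions gains entropy. However, the stack must prescribe in advance where each link pierces, and this must agree with the tree. For an arbitrary tree, the naive cost of guessing is as large as the gain. The next lemma shows that one can guess more cheaply.

\subsection{Guessing a monotone function}

An \emph{$(a,d)$-guide} consists of $k\ge0$ disjoint intervals $I_1<\dots<I_k$ of $[a]$ and a non-decreasing function $g:I_1\cup\dots\cup I_k\to[d]$.

\begin{lemma}\label{lem:guide}
For every integer $\kappa\ge1$ there are $\delta>0$ and an integer $a_0\geq1$ with the following property. If $a$ is a positive multiple of $a_0$ and $1\le d\le2a$, there is a random $(a,d)$-guide such that every non-decreasing $\varphi:\{0,\dots,a\}\to[d]$ satisfies
\[
\Ex\prod_{j=1}^k\frac{|\{x\in I_j:g(x)=\varphi(x)\}|}{\kappa}\ge e^{\delta a}.
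\]
\end{lemma}

\begin{proof}
Let $1/\eta=3(1560\kappa)^4$, $J=3000/\eta^2$ and $a_0=J\eta^{-J}$. For $0\le i\le J$, divide $[0,a]$ into \emph{blocks} of scale $i$, of length $\eta^{-i}$. The slope of a block is the slope of the chord of $\varphi$ over it.

We first find a scale at which $\varphi$ is nearly linear. Let $E_i\in[0,1]$ be the average of $1/(1+\text{slope})$ over the blocks of scale $i$. For a block of scale $i\geq1$ with slope $\mu$, let $s$ be the slope of a uniformly random sub-block of scale $i-1$. Since $\Ex s=\mu$,
\[
D:=\Ex\frac1{1+s}-\frac1{1+\mu}=\Ex\frac{(s-\mu)^2}{(1+s)(1+\mu)^2}\ge\frac{(\Ex|s-\mu|)^2}{(1+\mu)^3},
\]
by the Cauchy--Schwarz inequality. The average of $D$ over the blocks is $E_{i-1}-E_i$, which is at most $1/J$ for some $i\in[J]$. Fix this $i$, and put $\ell=\eta^{-i}$, $\nu=\eta\ell$ and $B=a/\ell$.

Call a block \emph{good} if $\mu\le8$ and $D\le4/J$. The average slope is at most $2$, so by Markov's inequality at least $B/2$ blocks are good. In a good block $\Ex|s-\mu|\le\eta$. Thus $\varphi$ is within $\nu$ of the chord at the ends of the sub-blocks, and by monotonicity it is within $9\nu$ of the chord everywhere. Let $\Lambda$ interpolate linearly the values of $\nu\lfloor\varphi/\nu\rfloor$ at the ends of the blocks. Then $|\varphi-\Lambda|\le10\nu$ on good blocks.

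The \emph{sketch} of $\varphi$ consists of $i$, $\Lambda$ and the set of good blocks. For given $i$, the number of conceivable sketches is at most
\[
2^B\binom{2B/\eta+B+1}{B+1}\le2^B(9/\eta)^{2B}\le\eta^{-3B}.
\]

We now define the random guide, without reference to $\varphi$. Choose $i\in[J]$ uniformly, and then a conceivable sketch of scale $i$ uniformly. Divide each block that it declares good into $8$ equal \emph{cells}. The intervals $I_j$ are the middle thirds of the cells, with $\ell/24$ integers each. Choose independent uniform integers $U_j\in[-32\nu,32\nu]$. If $\Lambda$ rises by at least $21\nu$ over a third of the cell, let $g=\lfloor\Lambda\rfloor+U_j$ on $I_j$. Otherwise let $g$ be the constant $\lfloor\Lambda(\min I_j)\rfloor+U_j$ on $I_j$. If the result is not a guide, output the guide with $k=0$ instead.

Suppose that the chosen sketch is that of $\varphi$. For every $x\in I_j$, exactly one value of $U_j$ gives $g(x)=\varphi(x)$. So the expected number of agreements in $I_j$ is at least $(\ell/24)/(65\nu)=1/(1560\eta)$, independently for each $j$.

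If every $I_j$ contains an agreement, the result is a guide. Indeed, $g$ then lies on $I_j$ between the values of $\varphi$ at the two ends of the cell. This is clear when $g$ is constant. In the other case it follows from $|g-\Lambda|\le11\nu$, $|\varphi-\Lambda|\le10\nu$, and the rise of $\Lambda$ over the outer thirds. Hence only outcomes with product zero are replaced. Since $k\ge4B$ and $B\geq J$, the expectation in the lemma is at least
\[
J^{-1}\eta^{3B}(1560\kappa\eta)^{-4B}=3^B/J\ge e^{B/2}.
\]
So $\delta=\eta^J/2$ works.
\end{proof}

\subsection{Inserting long links}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Take $\delta$ and $a_0$ from Lemma~\ref{lem:guide} with $\kappa=\lceil4e^{2f}\rceil$. By \eqref{eq:power}, there are plain stacks with arbitrarily many points $N$, all row lengths divisible by $a_0$, and at least $e^{(f-\delta/10)N}$ trees. Add two one-point rows on top, which does not decrease $\tau$, and call the result $S$.

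The original rows that are less than half as long as the next row contain at most $N/2$ points. Among the other original rows, select all those in odd position or all those in even position, so that the selected rows contain at least $N/4$ points.

Let $A=[a]$ be a selected row, $D=[d]$ the next row and $B$ the one after. Given a tree $T$ on $S$, let $\varphi_T(x)$ be the largest point of $D$ entered by a link from $\{1,\dots,x\}$, or $1$ if there is none. Given \emph{marks} $x_1<\dots<x_k$ in $A$, modify $T$ as follows.
\begin{enumerate}
\item Group the links from $A$ to $D$ by the number of marks strictly to the left of the point they leave, and cut $D$ into $D_0,\dots,D_k$ accordingly. Here $q_j=\varphi_T(x_j)$. Let $d_j'$ be the last point of $D_{j-1}$ and $d_j''$ the first point of $D_j$.
\item Insert a new point $a_j$ into $A$ just after $x_j$. Join it to the largest point $b_j\in B$ entered by a link from $D_0\cup\dots\cup D_{j-1}$, or to the first point $b_j$ of $B$ if there is none.
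\item Add some of the links $(d_j',b_j)$ and $(d_j'',b_j)$ to obtain a spanning tree again. This is possible since adding all of them connects the graph.
\end{enumerate}
Make the new $A$ and $D$ the lower and upper rows of one level, in any order that puts each $a_j$ between $D_{j-1}$ and $D_j$. The new tree is non-crossing. Indeed, the $a_j$ are the only points of $A$ with long links, and no arc of $D$ and no short link has ends on both sides of an $a_j$. This gives (C3) and (C5). The choice of $b_j$ gives (C2) and (C4), and (C1) is unaffected.

The requirement on the order is that the $(x_j+j)$-th lower point is preceded by exactly $\varphi_T(x_j)+j-1$ upper points. Given a guide with $k$ intervals, fix an order of $a+k$ lower and $d+k$ upper points in which, for all $j$ and $x\in I_j$, the $(x+j)$-th lower point is preceded by $g(x)+j-1$ upper points. It exists because $g$ is non-decreasing. This one order serves all $T$ and all marks $x_j\in I_j$ with $g(x_j)=\varphi_T(x_j)$.

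From the guide and the new tree we can read off the points $a_j$, hence the marks, the points $b_j$ and the cuts. To recover $T$ we only need to know which links were added in step (3). So each new tree arises at most $4^k$ times.

Do this for all selected rows, with independent random guides. The modifications do not interfere, since selected rows are not consecutive and $B$ is never cut. We get a random stack $S'$, with two new points for each interval of each guide. By Lemma~\ref{lem:guide},
\begin{align*}
\Ex\left[\tau(S')e^{-f|S'|}\right]
&\ge e^{-f|S|}\sum_T\ \prod_{A\text{ selected}}\Ex\prod_j\frac{|\{x\in I_j:g(x)=\varphi_T(x)\}|}{4e^{2f}}\\
&\ge e^{-2f-\delta N/10+\delta N/4}.
\end{align*}
This exceeds $1$ for large $N$, so some value of $S'$ is the required stack.
\end{proof}

\subsection{The score of a stack}

Fix $S_0$ and a rational $\beta\in(0,1)$ with $\tau(S_0)\ge e^{(f+4\beta)|S_0|}$. Both are absolute constants. From now on $n$ is a sufficiently large integer, and
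\[
\eps=n^{-3},\qquad w=n^{12},\qquad \Delta=\frac{\beta}{4n^2}.
\]
Note that $\eps\log n=o(\Delta)$. Since cutting disconnects trees, we count forests with a small weight per component. For a stack or a point set $S$, let
\[
Z(S)=\sum_F\eps^{c(F)},
\]
where $F$ ranges over the non-crossing spanning forests and $c(F)$ is the number of components. If every such forest extends to a non-crossing spanning tree, then summing over the subforests of each tree gives
\begin{equation}\label{eq:extend}
Z(S)\le e^{\eps|S|}\tau(S).
\end{equation}
This applies to point sets in general position, where a forest extends to a triangulation. It also applies to plain stacks, where arcs between consecutive points, and links between the first points of consecutive rows, cross nothing.

For a stack $S$ define
\[
\lambda(S)=\frac{\log Z(S)}{|S|}\le8,\qquad\rho(S)=\frac{r(S)}{|S|},\qquad\sigma(S)=\lambda(S)-\beta\rho(S).
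\]
We call $\sigma(S)$ the \emph{score} of $S$. A stack is \emph{strong} if $|S|\le w$ and $\sigma(S)\ge f+\beta$. By \eqref{eq:power} and $Z\ge\eps\tau$, the stack $S_0^n$ is strong, with room to spare:
\begin{equation}\label{eq:start}
\sigma(S_0^n)\ge f+2\beta.
\end{equation}

\begin{lemma}\label{lem:rho}
Every strong stack $S$ has $\rho(S)\ge1/n$.
\end{lemma}

\begin{proof}
We turn each non-crossing forest on $S$ into one on a plain stack, by moving each $Y_t=\{y_1<\dots<y_k\}$ into the next lower row. Put a long link from level $t$ in group $j$ if exactly $j$ points of $Y_t$ strictly precede the point it leaves. Cut $X_{t+1}$ into $B_0,\dots,B_k$ accordingly; the parts are empty if $X_{t+1}$ is empty or absent. The new row is
\[
B_0,\ y_1,\ B_1,\ \dots,\ y_k,\ B_k.
\]
Long links leaving $y_j$ become \emph{new arcs} between $B_{j-1}$ and $y_j$. All links leaving $X_t$ now enter the new row. We check the three conditions that concern plain stacks.

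For (C1), the left end of a new arc is not inside an arc of $X_{t+1}$, by (C2). Two new arcs share an end or span disjoint intervals. An arc of $Y_t$ cannot interlace an arc of another kind, since those have no $y_j$ inside. Condition (C2) follows from the old (C2) for arcs of $X_{t+1}$, from (C4) for new arcs, and from (C2) and (C3) for arcs of $Y_t$. For (C4), the only new pairs are a short link $(x,y)$ and a long link $(x',b)$ with $x'\in X_t\setminus\{x\}$. By (C5) and the grouping, $x'<x$ if and only if $x'<y$, if and only if $b<y$ in the new row.

Write $N=|S|$ and $r=r(S)$. There are at most $N^r$ choices for the positions of the cuts, and for each choice the map on forests is injective. It adds at most $r$ points and $r$ components. By \eqref{eq:extend},
\[
Z(S)\le N^r\eps^{-r}e^{(f+\eps)(N+r)}.
\]
As $N\le n^{12}$, this gives $f+\beta\le\lambda(S)\le f+\eps+O(\rho(S)\log n)$. Hence $\rho(S)=\Omega(1/\log n)$.
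\end{proof}

\section{From formulas to point sets}\label{sec:construction}

We reduce from planar monotone rectilinear 3SAT, which de Berg and Khosravi \cite{dBK12} proved \NP-complete. An instance is a formula $\Phi$ in which each clause has at most three literals, all positive or all negative. It comes with a crossing-free drawing on a polynomial-size grid, which we orient as follows. Variables are disjoint segments of the $y$-axis. Clauses are vertical segments, positive ones on the left and negative ones on the right. Each clause is joined to its variables by horizontal \emph{legs}.

\subsection{An upward digraph}

\begin{lemma}\label{lem:digraph}
From $\Phi$ one can construct in polynomial time a straight-line digraph $G_0$ in a strip $0\le y\le H$, all of whose edges point strictly upwards. Its vertices at height $H$ are the vertical translates of those at height $0$, and every vertex below height $H$ has out-degree $1$, $2$ or $3$. Moreover:
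\begin{enumerate}
\item[(a)] if $\Phi$ is satisfiable, the vertices are covered by paths from height $0$ to height $H$ that are pairwise disjoint as curves;
\item[(b)] if one can choose an outgoing edge at every vertex below height $H$ so that no two chosen edges cross properly, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Stretch the drawing so that the clauses lie on lines $x=i$ with $i$ odd. Wherever a leg passes through a line $x=i$, subdivide it by a short vertical segment. This segment is a new variable if $i$ is even and a new two-literal clause if $i$ is odd. Declare a literal positive exactly when the variable is to the right of the clause. Each old leg becomes a chain of implications ending in its original literal, so satisfiability is preserved. All legs now have length $1$. After small adjustments and rescaling, legs attach to the interiors of segments, and all legs and segment ends have distinct heights that are multiples of $10$ in $(0,H)$. Discard variables without legs, and let $\omega=1/(4H)$.

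Consider a variable spanning heights $y_0$ to $y_1$, and measure $x$ from its line. Its gadget (Figure~\ref{fig:gadget}) has entries $b^\pm=(\pm\omega,y_0)$, exits $t^\pm=(\pm\omega,y_1)$ and a \emph{switch} $z=(0,y_0+1)$. A leg at height $y$ contributes two \emph{spine} vertices $(0,y\pm1)$ and a \emph{tip} at height $y$. The tip is at distance $\omega/H$ from the line, on the side of the clause. There are edges from both entries to $z$ and to the lowest spine vertex, and from $z$ and the highest spine vertex to both exits. Consecutive spine vertices are joined, and each tip lies on a detour $(0,y-1)\to\text{tip}\to(0,y+1)$.

The gadget of a clause has an entry $c$ and an exit $c'$ at the bottom and top of its segment, and edges $c\to\text{tip}\to c'$ for each of its legs. Finally, vertical edges join the exits of each gadget to the entries of the next gadget on its line. Similar edges lead from new vertices at height $0$ and to new vertices at height $H$. So each even line carries two tracks, and each odd line carries one.

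A clause edge is within distance $\omega$ of a variable's line only at heights within $1/2$ of its tip. At heights within $1$ of a tip, the edges $z\to t^\pm$ are at distance at least $8\omega/H$ from the line. Hence the edge $c\to\text{tip}$ of a positive literal properly crosses $z\to t^-$, and that of a negative literal properly crosses $z\to t^+$. For (b), set a variable to true if $z\to t^+$ is chosen. The edge chosen at each $c$ then belongs to a true literal.

For (a), route each clause through the tip of one true literal. At a true variable, use $b^+\to z\to t^+$, and route $b^-$ along the spine to $t^-$, taking the detours through all tips that no clause uses. Only tips on the left are used by clauses, and the spine passes to their right, so these paths are disjoint. False variables are symmetric.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[yscale=0.8]
\draw[dashed,gray] (-2,0)--(0,0.5)--(-2,5.5) (2,0)--(0,2) (0,4.6)--(2,5.5) (0,2)--(-0.4,2.5)--(0,3) (0,3.6)--(0,4.6);
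\draw[very thick,blue] (2,0)--(0,0.5)--(2,5.5);
\draw[very thick,blue] (-2,0)--(0,2)--(0,3.6)--(0.4,4.1)--(0,4.6)--(-2,5.5);
\draw[very thick,red] (-5,2.1)--(-0.4,2.5)--(-5,2.9);
\foreach \x/\y in {-2/0,2/0,0/0.5,0/2,0/3,0/3.6,0/4.6,-0.4/2.5,0.4/4.1,-2/5.5,2/5.5,-5/2.1,-5/2.9} \fill (\x,\y) circle (2.2pt);
\node[left] at (-2,0) {$b^-$}; \node[right] at (2,0) {$b^+$};
\node[left] at (-2,5.5) {$t^-$}; \node[right] at (2,5.5) {$t^+$};
\node[below] at (0,0.45) {$z$}; \node[left] at (-5,2.1) {$c$}; \node[left] at (-5,2.9) {$c'$};
\end{tikzpicture}
\caption{A true variable and a clause that uses it, not to scale. Unused edges are dashed.}
\label{fig:gadget}
\end{figure}

Let $n$ be at least the bit size of $G_0$, and put $K=w/\eps$ and $m=n^{12}$. Form $G$ by placing $K$ copies of $G_0$ on top of each other and identifying their boundary vertices. The vertices of a copy below its top boundary form a \emph{period}. The periods partition the non-sink vertices of $G$.

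Perturb the vertices so slightly that upward edges, proper crossings and disjointness of edges are preserved. We first make all heights distinct, and write $s_{uv}=(x_v-x_u)/(y_v-y_u)$. We then arrange that, for every vertex $u$,
\begin{equation}\label{eq:generic}
\sum_{v\ne u}k_vs_{uv}\ne0\quad\text{for all integers $|k_v|\le m$, not all zero.}
\end{equation}
To do so, add $\xi^i$ to the abscissa of the $i$-th vertex. Each sum becomes a non-zero polynomial in $\xi$ with rational coefficients of polynomial bit size, so $\xi=2^{-\mathrm{poly}(n)}$ works. In particular, no three vertices are collinear.

\subsection{The point set}

Let $S$ be a strong stack, with $h\le w$ levels. For a vertex $u$ with out-neighbours $v_1,\dots,v_d$, where $d\geq1$, let $\Gamma_u$ be a translate of
\[
\left\{k_1s_{uv_1}+\dots+k_ds_{uv_d}: k_i\in\mathbb Z,\ 0\le k_i<m^{1/d}\right\}
\]
with minimum $1$. By \eqref{eq:generic}, $|\Gamma_u|=m$. If $v$ is an out-neighbour of $u$, then $\gamma+s_{uv}\in\Gamma_u$ for at least $(1-\eps)m$ elements $\gamma\in\Gamma_u$. For any other $v\neq u$, no two elements of $\Gamma_u$ differ by $s_{uv}$.

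A \emph{clump} is indexed by a non-sink $u$, an element $\gamma\in\Gamma_u$ and $e\in\{0,1\}$. It is \emph{lower} if $e=0$ and \emph{upper} if $e=1$. The clumps of $u$ form its \emph{unit}, and those with the same $e$ form a \emph{tier} of the unit. Let $L$ be the number of clumps, and let $M\ge L^4$ be an integer bounded by a polynomial in $n$. Let $\Omega$ be the sequence obtained by writing the $h$ levels of $S$ one after another, and repeating this $M$ times. Each position of $\Omega$ is lower or upper.

For a small $\theta>0$, the \emph{curve} of the clump $(u,\gamma,e)$ is
\[
i\longmapsto u+\left(\theta^2\gamma+\theta^3i,\ \ \theta^2e+\theta^4\gamma^2-\theta^6i^2\right),\qquad0\le i\le|\Omega|+1.
\]
A lower clump has a point of \emph{index} $i$ on its curve for each lower position $i$ of $\Omega$. An upper clump has one for each upper position. Let $P=P(\Phi,S)$ be the set of all these points, and $N=|P|$. All units have the same size, and a fraction $\rho(S)$ of the points of each unit are upper. Since $N\ge L^5/2$ and $L\ge1/\eps$,
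\begin{equation}\label{eq:small}
L^3\log N=o(\eps N).
\end{equation}

In estimates involving $\theta$, the implied constants depend on $G$, the sets $\Gamma_u$ and $|\Omega|$. They lie between $2^{-\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$. We may therefore take $\theta=2^{-\mathrm{poly}(n)}$, and $P$ is computable in polynomial time. The curves have pairwise disjoint ranges of heights.

\begin{lemma}\label{lem:geometry}
The set $P$ is in general position, and the following hold.
\begin{enumerate}
\item[(a)] Let $v$ be an out-neighbour of $u$ and let $\gamma,\gamma+s_{uv}\in\Gamma_u$. A segment from the point of index $i$ in $(u,\gamma,0)$ to the unit of $v$ crosses the curve of $(u,\gamma+s_{uv},1)$ exactly once, at parameter $i+O(\theta)$.
\item[(b)] A segment joining two different curves meets them only at its ends. It meets a third curve only if the three clumps are as in (a).
\end{enumerate}
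\end{lemma}

\begin{proof}
Curves have slope $O(\theta^3)$. Segments between two clumps of a tier have slope $\Theta(\theta^2)$. All other segments between clumps are \emph{steep}, meaning that $dx/dy=O(1)$. This gives the first claim of (b). A segment between the units of $u$ and $v$ has $dx/dy=s_{uv}+O(\theta^2)$. Its line therefore moves horizontally by $\theta^2s_{uv}+O(\theta^4)$ between the two tiers of $u$, which gives (a).

A segment meets no unit other than those of its ends, since no three vertices of $G$ are collinear. A segment within a tier misses the other curves of that tier, because $\gamma^2$ is strictly convex. A steep segment misses the other curves in the tiers of its ends. The remaining case is a segment between the units of $u$ and $v$ that meets both tiers of $u$. Then two elements of $\Gamma_u$ differ by $s_{uv}+O(\theta)$, hence by exactly $s_{uv}$. So $v$ is an out-neighbour of $u$, and we are in case (a).

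For general position, the same observations exclude collinear triples in three units, and triples with two points in a common tier; within a clump the points lie on a parabola. Two points in different tiers of $u$ have different indices $i,i'$. Their line has $dx/dy=\gamma'-\gamma+\theta(i'-i)+O(\theta^2)$, which is not $s_{uv}+O(\theta^2)$ for any $v$.
\end{proof}

\section{Counting the trees of the point set}\label{sec:analysis}

Let $T$ be an NCST of $P$. A non-sink $u$ is \emph{busy} if $T$ has an edge from the unit of $u$ to the unit of an out-neighbour. We call $T$ \emph{revealing} if all vertices of some period are busy. Such tree edges are within $O(\theta^2)$ of the corresponding edges of $G$, so those edges cannot cross properly. By Lemma~\ref{lem:digraph}(b), a revealing tree exists only if $\Phi$ is satisfiable.

\subsection{Satisfiable formulas}

\begin{lemma}\label{lem:yes}
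If $\Phi$ is satisfiable, then $\tau(P)\ge e^{(\lambda(S)-\Delta)N}$.
\end{lemma}

\begin{proof}
Cover $G$ by disjoint paths using Lemma~\ref{lem:digraph}(a). Let $u_1,\dots,u_k$ be the non-sinks of one path, so $k\ge K$, and let $u_{k+1}$ be its sink. In the unit of $u_j$, pair $(1-\eps)m$ lower clumps $\gamma$ with the upper clumps $\gamma+s_{u_ju_{j+1}}$. Order the points of these pairs by the label of the lower clump, and then by index. Regard the result as level $j$ of a stack $\widehat S$.

Each level of $\widehat S$ consists of $(1-\eps)mM$ repetitions of the levels of $S$. Let $Q(j,g,t)$ be the copy of level $t$ in repetition $g$ of level $j$. For every $g$ and $j\le k-h+1$, the sets
\[
Q(j,g,1),\ Q(j+1,g,2),\ \dots,\ Q(j+h-1,g,h)
\]
form a copy of $S$. These copies are disjoint, and cover $\widehat S$ apart from points in its first $h$ and last $h$ levels. Over all paths, they miss at most $(\eps+2h/K)N\le3\eps N$ points of $P$.

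Choose a non-crossing forest on each copy. The union is non-crossing on $\widehat S$, because the sets $Q$ are intervals and $(g,t)\mapsto(g,t+1)$ preserves their order. We claim that it is also non-crossing in the plane. Edges that belong to disjoint portions of the paths are far apart, so it suffices to follow one path upwards.

Each tier lies in a horizontal band of height $O(\theta^4)$, and all links are steep. Within a band, a link that ends there stays within horizontal distance $O(\theta^4)$ of its end. By Lemma~\ref{lem:geometry}(a), a long link from a lower point passes the upper band within $O(\theta^4)$ of the place where its index falls in the paired clump. Distinct points and places are at least $\theta^3$ apart, and they appear in the order of the level. Hence two links do not cross within a band. Arcs are chords below the curves. They do not cross each other by (C1), and they miss links by (C2) and (C3). Between consecutive bands, two links cross only if their order is reversed, which (C4) and (C5) exclude. This proves the claim.

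Leaving the missed points isolated, we obtain $Z(P)\ge e^{\lambda(S)N}(\eps e^{-8})^{3\eps N}$. The lemma follows from \eqref{eq:extend} and $\eps\log n=o(\Delta)$.
\end{proof}

\subsection{Unfolding an arbitrary tree}

An arbitrary tree may connect the clumps in ways unrelated to $G$. The next lemma shows that, after a few cuts, it is nevertheless a forest on a stack. The reason is that a cut in one clump can always be continued upwards without meeting an arc.

\begin{lemma}\label{lem:unfold}
From an NCST $T$ of $P$ one can compute in polynomial time a stack $S_T$, a surjection $\pi_T$ from its points to $P$, and a non-crossing forest on $S_T$ whose edges $\pi_T$ maps bijectively to those of $T$. Moreover:
\begin{enumerate}
\item[(a)] $|S_T|\le N+2L^3$;
\item[(b)] $\pi_T$ maps the upper rows into upper clumps of busy vertices;
\item[(c)] the pair $(S_T,\pi_T)$ takes at most $N^{O(L^3)}$ values as $T$ varies.
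\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Local structure.} Whenever an edge crosses a curve as in Lemma~\ref{lem:geometry}(a), subdivide it there by a \emph{virtual point}, which we add to that clump. Call edges within a clump arcs, and call the others links, directed upwards. Links now meet curves only at their ends. The links leaving a clump are ordered from left to right along its curve, by angle at a common end. So are the links entering it. We claim:
\begin{enumerate}
\item[(G1)] arcs of a clump do not interlace, and no link enters a point inside an arc;
\item[(G2)] the links from a clump $X$ to a clump $X'$ have the same order at both clumps, and they are consecutive among the links leaving $X$ and among those entering $X'$.
\end{enumerate}
For (G1), arcs are chords below a concave curve, and a link arrives from below. For (G2), two links from $X$ to $X'$ in opposite orders would cross. Any two of them, together with the curves, enclose a region that is covered by segments from the curve of $X$ to that of $X'$. No third curve meets this region. Otherwise, by Lemma~\ref{lem:geometry}, all edges from $X$ to $X'$ would have been subdivided. A link that starts or ends between the two is trapped in the region, so it also joins $X$ and $X'$.

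\smallskip
\emph{Cutting.} Process the non-empty clumps from lowest to highest. When we reach $X'$, all lower clumps have been cut into parts. By (G2), the links entering $X'$ from any one part are consecutive. Cut $X'$ according to these non-empty groups, as in Section~\ref{sec:cut}. A clump that no link enters is a single part. If a virtual point is copied, both of its links stay with the left copy, and we discard the other copy.

Let $p(X)$ be the number of parts of $X$, and $a(X,X')$ the number of parts of $X$ with a link to $X'$. Along the links leaving $X$, the part changes fewer than $p(X)$ times and the target clump changes fewer than $L-1$ times. Hence
\[
p(X)=\max\Big\{1,\sum_{X''}a(X'',X)\Big\},\qquad\sum_{X'}a(X,X')\le\sum_{X''}a(X'',X)+L.
\]
Thus $a$ is an upward flow to which each clump adds at most $L$. It follows that $p(X)\le L^2$, and there are at most $L^3$ parts.

All links entering a part come from a single part, its \emph{parent}. By (G2), the children of a part are ordered from left to right by the links that lead to them. After ordering the roots, we have an ordered forest of parts.

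\smallskip
\emph{Forming the levels.} Call a part a \emph{screen} if it contains a virtual point. A screen lies in an upper clump of a busy vertex. Its parent lies in a lower clump of the same unit. So neither the parent nor a child of a screen is a screen. Give roots level $1$, give a screen the level of its parent, and give any other part the level of its parent plus one. Let $Y_t$ consist of the non-virtual points of the screens of level $t$. Let $X_t$ consist of the other parts of level $t$, with the following extra copies.

Let $A$ be a non-screen part with children $C_1,\dots,C_k$. For $0<j<k$ let $p_j$ be the last point of $A$ with a link to $C_j$, and let $p_0$ and $p_k$ be the ends of $A$. Replace $A$ by consecutive disjoint copies $A_j$ of the intervals $[p_{j-1},p_j]$. Links to $C_j$ now leave $A_j$, while arcs and entering links stay with the leftmost copies. The $j$-th \emph{block} of $A$ is $A_j$, together with the non-virtual points of $C_j$ if $C_j$ is a screen. A childless part is a single block. Order level $t$ by the depth-first order of its non-screen parts, then by block, and within a block by index. Finally, suppress the virtual points.

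This defines $S_T$, and $\pi_T$ sends each copy to its original. Every edge is now an arc, a short link or a long link. The graph is a forest, since it arises from $T$ by splitting vertices.

\smallskip
\emph{Verification.} Conditions (C1) and (C2) follow from (G1). An arc of $Y_t$ or a short link lies in a block formed from some $A_j$ and a screen $C_j$. A long link leaving a point $x\in A_j$ has its virtual point in $C_j$. By Lemma~\ref{lem:geometry}(a), this virtual point sits on the curve exactly where $x$ sits in the order of the block. So a violation of (C3) would contradict (G1), and a violation of (C5) would contradict (G2).

For (C4), links leaving different blocks enter different parts, and the depth-first order puts these in the same order. For links leaving the same block, (C4) follows from (G2) and the order of the children. Here, if the block contains a screen, we regard each long link as leaving the screen, from a real or a virtual point.

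The two rounds of copying each add at most $L^3$ points, which gives (a). We have already seen (b). The pair $(S_T,\pi_T)$ is determined by the ordered forest of parts, the clump and the index range of the non-virtual points of each part, the set of screens, and the points $p_j$. This gives (c).
\end{proof}

Apply Lemma~\ref{lem:sep} to $S_T$ and its forest. We call the resulting stacks $S_1,\dots,S_k$ the \emph{pieces} of $T$. The tree $T$ is \emph{improving} if
\[
\frac{\sum_i|S_i|\,\sigma(S_i)}{\sum_i|S_i|}\ge\sigma(S)+\Delta.
\]

\begin{lemma}\label{lem:no}
At most $e^{(\lambda(S)-2\Delta)N}$ NCSTs of $P$ are neither revealing nor improving.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sep} and~\ref{lem:unfold}, \eqref{eq:small} and $w^{-1/3}=o(\eps)$, the pieces cover $P$ and have total size at most $(1+\eps)N$. The list of pieces, with their maps to $P$, takes at most $e^{\eps N}$ values. Given the list, $T$ is determined by its forests $F_i$ on the pieces. These have $N-1$ edges in total, and hence at most $1+\eps N$ components. So the number of trees with a given list is at most
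\[
\eps^{-1-\eps N}\prod_iZ(S_i).
\]

Suppose that the list comes from a tree that is neither revealing nor improving. Every period has a vertex that is not busy, so at least a fraction $1/n$ of the units are not busy. By Lemmas~\ref{lem:unfold}(b) and~\ref{lem:rho},
\[
\sum_ir(S_i)\le(1-1/n)\rho(S)N+\eps N\le\left(\rho(S)-n^{-2}+\eps\right)N.
\]
Since $\beta n^{-2}=4\Delta$, we get
\begin{align*}
\sum_i\log Z(S_i)&=\sum_i|S_i|\,\sigma(S_i)+\beta\sum_ir(S_i)\\
&\le(\sigma(S)+\Delta)(1+\eps)N+(\beta\rho(S)-4\Delta+\eps)N\\
&\le(\lambda(S)-3\Delta+O(\eps))N.
\end{align*}
Summing over the lists adds $O(\eps N\log n)=o(\Delta N)$ to the exponent.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume $\zeta<1$. Let $S$ have maximum score among the stacks with at most $w$ points. It is strong by \eqref{eq:start}, and it depends only on $n$. The advice consists of $S$ and a rational number within $\Delta/10$ of $\lambda(S)$. Given $\Phi$, construct $P(\Phi,S)$ with $M$ a polynomial large enough that $\Delta N\ge3N^{1-\zeta}$.

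By the choice of $S$, no tree is improving. If $\Phi$ is unsatisfiable, no tree is revealing either, so $\tau(P)\le e^{(\lambda(S)-2\Delta)N}$ by Lemma~\ref{lem:no}. If $\Phi$ is satisfiable, then $\tau(P)\ge e^{(\lambda(S)-\Delta)N}$ by Lemma~\ref{lem:yes}. An approximation within $2^{N^{1-\zeta}}$ distinguishes the two cases. We thus obtain a bounded-error polynomial-time algorithm with polynomial advice for an \NP-complete problem. Amplifying and fixing its random bits gives $\NP\subseteq\Ppoly$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Suppose that a sampler exists. The constants $S_0$ and $\beta$ are built into the following algorithm. Start with $S=S_0^n$, and perform $R=\lceil300/(\beta\Delta)\rceil$ rounds:
\begin{enumerate}
\item construct $P(\Phi,S)$ with $M=L^4$, and sample a tree $T$ with error $\Delta/40$;
\item if $T$ is revealing, accept;
\item otherwise replace $S$ by a piece of $T$, chosen with probability proportional to its size.
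\end{enumerate}
If no round accepts, reject. The construction and Lemmas~\ref{lem:geometry} and~\ref{lem:unfold} only use $|S|\le w$, so the algorithm is well defined even if $S$ ceases to be strong. It runs in polynomial time and never accepts an unsatisfiable formula.

Let $\Phi$ be satisfiable. For the analysis, stop the process when it accepts or when $S$ is no longer strong. Let $W_t$ be $9$ if it has stopped by accepting within $t$ rounds, and $0$ if it has stopped for the other reason. Otherwise let $W_t=\sigma(S)-f-\beta\in[0,8]$ for the current $S$. By \eqref{eq:start}, $W_0\ge\beta$.

While $S$ is strong, Lemmas~\ref{lem:yes} and~\ref{lem:no} show that $T$ is revealing or improving with probability at least $1-e^{-\Delta N}-\Delta/40\ge1-\Delta/20$. Given such a tree, the expectation of $W_{t+1}$ is at least $W_t+\Delta$. Hence, before stopping,
\[
\Ex[W_{t+1}\mid\text{first $t$ rounds}]\ge(1-\Delta/20)(W_t+\Delta)\ge W_t+\Delta/2.
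\]
So $\Ex W_R\ge\beta$, and the expected number of rounds before stopping is at most $18/\Delta$. The process is still running after $R$ rounds with probability at most $0.06\beta$. Therefore it accepts with probability at least $(\beta-8\cdot0.06\beta)/9\ge\beta/18$. This is a positive constant, so $\NP=\RP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $\tau$ count the class in question, and define $f$ accordingly. Section~\ref{sec:stacks} was proved for all non-crossing graphs. The constructions in Lemmas~\ref{lem:rho}, \ref{lem:yes} and~\ref{lem:unfold} apply to all non-crossing graphs and preserve acyclicity. Only the treatment of components changes.

For forests, and for all graphs, put $Z=\tau$ and drop every factor that accounts for components. Then \eqref{eq:power} and \eqref{eq:extend} are immediate, and step (3) in the proof of Proposition~\ref{prop:gain} is omitted.

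For connected graphs, let $Z$ be the sum of $\eps^{c(F)}$ over all non-crossing graphs $F$. On a plain stack or a point set, $F$ extends to a connected non-crossing graph by adding $c(F)-1$ edges. That graph has at most $3|S|$ edges, so \eqref{eq:extend} holds with $3\eps$ in place of $\eps$. Step (3) now only has to restore connectivity. Each copied point still adds at most one component, so the bounds in Lemmas~\ref{lem:rho} and~\ref{lem:no} remain valid. The proofs of Theorems~\ref{thm:sample} and~\ref{thm:count} then apply unchanged.
\end{proof}

\end{document}
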